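\documentclass[11pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{#1}}}
\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup
}

\title{On a simple topological realization of group homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
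\maketitle

\begin{abstract}
Consider an arbitrary group homomorphism $f:G\rightarrow H$. By a theorem of Chocano, Mor\'on and Ruiz del Portal, there is a space for which $f$ is the natural map from the group of homeomorphisms to the group of homotopy classes of self-homotopy equivalences. We give a short, self-contained proof that treats trivial, finite and infinite groups alike. The space we obtain is a partially ordered set of height two, and this height cannot be lowered in general.
\end{abstract}

\section{Introduction}
\blfootnote{2020 Mathematics Subject Classification: 55P10, 06A06, 06A11, 20B27.}
\blfootnote{Keywords: Alexandroff space, poset, automorphism group, self-homotopy equivalence, realization problem.}

A topological space is called an Alexandroff space when its open sets are closed under arbitrary intersections. P.S. Alexandroff \cite{alexandroff} observed that the $T_0$ spaces of this kind are the same thing as partially ordered sets (posets). Their homotopy theory goes back to M.C. McCord \cite{mccord}, who described their weak homotopy types, and to R.E. Stong \cite{stong}, who classified the finite ones up to homotopy equivalence. M.J. Kukie{\l}a \cite{kukiela} extended much of Stong's theory to infinite spaces.

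These spaces have long been used to realize groups. G. Birkhoff \cite{birkhoff} represented groups as automorphism groups of posets, and smaller posets were later found for finite groups in \cite{frucht,thornton,barmakminian,barmak}. For finite groups, posets of height one suffice \cite{costoya,gyenizse,retraction}. P.J. Chocano, M.A. Mor\'on and F.R. Ruiz del Portal proved in \cite{cmr1} that any group occurs both as the group of homeomorphisms and as the group of homotopy classes of self-homotopy equivalences of some Alexandroff space. In \cite{cmr2} they went on to realize homomorphisms.

For a space $X$ we write $\Aut(X)$ for the first of these two groups, $\E(X)$ for the second, and $\tau:\Aut(X)\rightarrow\E(X)$ for the homomorphism $\phi\mapsto[\phi]$. Our proof uses a single building block.

\begin{lem}\label{lem:block}
For every group $K$ there is a $T_0$ Alexandroff space $Y_K$ of height one such that $\Aut(Y_K)\cong K$ and $\tau:\Aut(Y_K)\rightarrow\E(Y_K)$ is an isomorphism.
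\end{lem}

Joining $Y_G$ to $Y_H$ along the graph of a homomorphism gives the main theorem of \cite{cmr2}, with an added bound on the height.

\begin{thm}\label{thm:main}
For every group homomorphism $f:G\rightarrow H$ there are a space $X_f$ and isomorphisms $\Phi:G\rightarrow\Aut(X_f)$ and $\Psi:\E(X_f)\rightarrow H$ such that $\Psi\circ\tau\circ\Phi=f$. The space $X_f$ is a connected $T_0$ Alexandroff space of height two, and it is finite if $G$ and $H$ are finite.
\end{thm}

Taking $f$ trivial shows that $\Aut(X)$ and $\E(X)$ can be any two groups, which is \cite[Lemma 1.1]{cmr2}. The further results of \cite{cmr2} on prescribed homology and homotopy groups are not treated here.

The proof in \cite{cmr2} starts from the spaces of \cite{cmr1} and relies on the computation of their groups in that paper. There the homotopy type is made rigid by attaching ten auxiliary points for each pair formed by a group element and a generator, and by applying the theory of \cite{kukiela}. The parts of the resulting space are then told apart through heights, beat points and numbers of covers, and trivial groups are handled separately. We need none of these steps. We replace each point of a Cayley-type poset by a lower and an upper copy, and add two points. This keeps the automorphism group and puts every point on a cycle of length four, and such cycles cannot be moved by a homotopy.

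Several ingredients are borrowed. The poset $P_K$ below is a variant of those in \cite{birkhoff,frucht,barmakminian,cmr1}. Passing to lower and upper copies is Kimble's \emph{split} of a poset, familiar from dimension theory \cite{trotter}. Proposition \ref{prop:cycle} is Stong's argument for cores, applied to a finite subset as in Kukie{\l}a's notion of being locally a core. The way the two blocks are joined follows \cite{cmr2}. What is new is the use of the split as the building block, and the short verification that it allows. Beyond the dictionary between posets and spaces and the well-ordering theorem, everything we use is proved below.

Section \ref{sec:prelim} contains the two facts about homotopies that we need. Section \ref{sec:example} explains the construction of $Y_K$ in a small case, and Section \ref{sec:lemma} proves Lemma \ref{lem:block}. In Section \ref{sec:theorem} we prove Theorem \ref{thm:main} and show that the height two is optimal.

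\section{Preliminaries}\label{sec:prelim}

We regard a poset as a $T_0$ Alexandroff space whose open sets are the lower sets. The closed sets are then the upper sets, the continuous maps are the order-preserving maps, and the homeomorphisms are the order isomorphisms. Maps into a poset are ordered pointwise. The \emph{height} of a poset is the supremum of the integers $n$ for which there is a chain $x_0<\dots<x_n$. A \emph{cycle} of a poset of height one is the (finite) vertex set of a cycle in its Hasse diagram, viewed as an undirected graph.

\begin{prop}\label{prop:comparable}
If $k,l:X\rightarrow Y$ are continuous maps of posets and $k\leq l$, then $k\simeq l$.
\end{prop}
\begin{proof}
Put $F(x,t)=k(x)$ for $t<1$ and $F(x,1)=l(x)$. If $U\subseteq Y$ is open, then $l^{-1}(U)\subseteq k^{-1}(U)$. Hence $F^{-1}(U)=\bigl(k^{-1}(U)\times[0,1)\bigr)\cup\bigl(l^{-1}(U)\times[0,1]\bigr)$, which is open.
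\end{proof}

\begin{prop}\label{prop:cycle}
Let $A$ be a cycle of a poset $Y$ of height one. Every map $Y\rightarrow Y$ homotopic to the identity fixes $A$ pointwise.
\end{prop}
\begin{proof}
Let $M\subseteq Y^A$ be the subspace of order-preserving maps, and let $i\in M$ be the inclusion. Since $A$ is finite, the product topology on $Y^A$ is the topology of the pointwise order.

Suppose that $u\in M$ and $u\leq i$. Then $u$ fixes the points of $A$ that are minimal in $Y$. Any other $a\in A$ lies above two such points, so $u(a)$ also lies above both and is not minimal. As $u(a)\leq a$ and $Y$ has height one, $u(a)=a$. Thus $u=i$. Dually, $u\geq i$ implies $u=i$. So $\{i\}$ is open and closed in $M$.

A homotopy $F$ starting at $\id_Y$ gives a path $t\mapsto F(\cdot,t)|_A$ in $M$, which is continuous because its coordinates are. This path starts at $i$, so it is constant.
\end{proof}

\begin{cor}\label{cor:rigid}
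If $Y$ has height one and each of its points lies on a cycle, then $\tau:\Aut(Y)\rightarrow\E(Y)$ is an isomorphism.
\end{cor}
\begin{proof}
By Proposition \ref{prop:cycle}, the only map homotopic to $\id_Y$ is $\id_Y$. So $\tau$ is injective. It is surjective because $kl\simeq\id_Y\simeq lk$ implies $kl=\id_Y=lk$.
\end{proof}

\section{An example and motivation of the proof of Lemma \ref{lem:block}}\label{sec:example}

\begin{ex}\label{ex:Z2}
Let $K=\Z_2$ and let $P_K$ be the poset on the left of Figure \ref{fig:example}. Over each $g\in K$ there is a chain $(g,0)<(g,1)$, and the level at which a point $x\in K$ first lies below this chain is $x-g$. An automorphism preserves these levels, hence differences, so it is a translation. Thus $\Aut(P_K)\cong K$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[yscale=1.05]
\node (a0) at (0,0) {$0$};
\node (b0) at (2.6,0) {$1$};
\node (a1) at (0,1) {$(0,0)$};
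\node (b1) at (2.6,1) {$(1,0)$};
\node (a2) at (0,2) {$(0,1)$};
\node (b2) at (2.6,2) {$(1,1)$};
\node at (3.8,0) {$o$};
\draw (a0)--(a1) (a1)--(a2) (b0)--(b1) (b1)--(b2) (a0)--(b2) (b0)--(a2);
\node (l1) at (7,0) {$p^-$};
\node (l2) at (9,0) {$\bot$};
\node (u1) at (7,2) {$p^+$};
\node (u2) at (9,2) {$\top$};
\draw (l1)--(u1) (l1)--(u2) (l2)--(u1) (l2)--(u2);
\end{tikzpicture}
\caption{Hasse diagrams of $P_{\Z_2}$ and of the cycle of $Y_K$ given by a point $p\in P_K$.}\label{fig:example}
\end{figure}

Homotopies forget the levels. Pushing each $(g,0)$ down to $g$ retracts $P_K$ onto a four-point cycle together with the point $o$, and $\E(P_K)\cong\Z_2\times\Z_2$ is too large. We therefore record the order of $P_K$ in a poset of height one, with two copies $p^-,p^+$ of each point and $p^-<q^+$ when $p\leq q$. Two further points $\bot$ and $\top$ complete each pair $p^-<p^+$ to a cycle, so that Corollary \ref{cor:rigid} applies. The isolated point $o$ only serves to ensure that $P_K$ has neither a minimum nor a maximum, even when $K$ is trivial.
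\end{ex}

\section{Proof of Lemma \ref{lem:block} and remarks}\label{sec:lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:block}}]
Fix a well-order $\preceq$ on the set $K$, and let $e$ be the identity element.

\step{The poset $P_K$ and its automorphisms.}
Let $P_K=K\sqcup(K\times K)\sqcup\{o\}$, with the strict relations
\[
(g,a)<(g,b)\ \text{ if } a\prec b,\qquad\qquad x<(g,b)\ \text{ if } g^{-1}x\preceq b\qquad(x,g,a,b\in K)
\]
and no others. These relations are transitive. The minimal points are those of $K\sqcup\{o\}$, and the rest of $P_K$ consists of the mutually incomparable well-ordered chains $\{g\}\times K$. In particular, every non-empty subset of $P_K$ has a minimal element. Each $t\in K$ acts as an automorphism by $x\mapsto tx$, $(g,a)\mapsto(tg,a)$, $o\mapsto o$, and this action is faithful.

Let $\phi\in\Aut(P_K)$. It fixes $o$, the only isolated point, so it permutes $K$ and permutes the chains $\{g\}\times K$. A well-ordered set has no non-trivial automorphism, so $\phi(g,a)=(\pi(g),a)$ for some permutation $\pi$ of $K$. Since $g^{-1}x$ is the least $b$ with $x<(g,b)$, we get
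\[
\pi(g)^{-1}\phi(x)=g^{-1}x\qquad\text{for all } g,x\in K.
\]
Put $t=\pi(e)$. Taking $g=e$ gives $\phi(x)=tx$, and then taking $x=g$ gives $\pi(g)=tg$. So $\phi$ is the action of $t$.

\step{The poset $Y_K$ and its automorphisms.}
Let $Y_K$ consist of the \emph{lower points} $\bot$ and $p^-$ and the \emph{upper points} $\top$ and $p^+$, where $p$ runs over $P_K$. Its strict relations are
\[
p^-<q^+\ \text{ if } p\leq q,\qquad \bot<p^+,\qquad p^-<\top,\qquad \bot<\top\qquad(p,q\in P_K).
\]
This is a connected poset of height one whose minimal points are the lower points. The group $K$ acts faithfully on it by $t\cdot p^{\pm}=(t\cdot p)^{\pm}$, fixing $\bot$ and $\top$.

Let $\phi\in\Aut(Y_K)$. As $P_K$ has no minimum, $\bot$ is the only point below all upper points, so $\phi$ fixes $\bot$. Dually, it fixes $\top$. Hence $\phi(p^-)=\alpha(p)^-$ and $\phi(p^+)=\beta(p)^+$ for permutations $\alpha,\beta$ of $P_K$ satisfying
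\begin{equation}\label{eq:ab}
p\leq q\iff\alpha(p)\leq\beta(q).
\end{equation}
The case $p=q$ shows that $\gamma=\alpha\beta^{-1}$ satisfies $\gamma(z)\leq z$ for all $z\in P_K$. If $z$ were minimal among the points moved by $\gamma$, then $\gamma(z)<z$ would be fixed, and $\gamma$ would send both $z$ and $\gamma(z)$ to $\gamma(z)$. This is impossible, so $\alpha=\beta$. By \eqref{eq:ab}, $\alpha$ is an automorphism of $P_K$, and therefore $\phi$ is the action of an element of $K$. Thus $\Aut(Y_K)\cong K$.

\step{Self-homotopy equivalences of $Y_K$.}
The cycles $\bot<p^+>p^-<\top>\bot$, for $p\in P_K$, cover $Y_K$. By Corollary \ref{cor:rigid}, $\tau$ is an isomorphism.
\end{proof}

\begin{rem}\label{rem:size}
If $K$ is finite, then $Y_K$ has $2|K|^2+2|K|+4$ points.
\end{rem}

\begin{rem}
For finite posets, the conclusion of Corollary \ref{cor:rigid} already follows from the absence of beat points \cite{stong}. For infinite posets it does not: the two-sided infinite fence has no beat points, yet it is contractible \cite{kukiela}. This is why we work with cycles.
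\end{rem}

\section{An example, proof of Theorem \ref{thm:main} and remarks}\label{sec:theorem}

Since $K\subseteq P_K$, each $x\in K$ gives two points $x^-,x^+\in Y_K$. The homomorphism $f$ will be recorded on these points.

\begin{ex}
Let $f:\Z_4\rightarrow\Z_2$ be reduction modulo $2$. Place the points $0^-,2^-$ of $Y_{\Z_4}$ below the point $0^+$ of $Y_{\Z_2}$, and place $1^-,3^-$ below $1^+$. A translation of $Y_{\Z_4}$ by $g$ now extends over $Y_{\Z_2}$ only as the translation by $f(g)$. If we also place all of $Y_{\Z_4}$ above the point $\bot$ of $Y_{\Z_2}$, then $Y_{\Z_4}$ can be pushed down to that point, and up to homotopy only the translation by $f(g)$ remains.
\end{ex}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Write $*$ for the point $\bot$ of $Y_H$. Recall that $*$ lies below every upper point of $Y_H$ and is fixed by $H$.

\step{The poset $X_f$.}
Let $X_f$ be the disjoint union $Y_G\sqcup Y_H$, with the orders of the two parts and the additional relations
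\begin{enumerate}
\item[(a)] $*<y$ for every $y\in Y_G$;
\item[(b)] $x^-<f(x)^+$ for every $x\in G$, where $x^-\in Y_G$ and $f(x)^+\in Y_H$.
\end{enumerate}
If $u<v<w$, then $v$ is a lower point of $Y_G$, $u=*$, and $w$ is an upper point of $Y_G$ or of $Y_H$; hence $u<w$. So $X_f$ is a poset of height two. It is connected by (a), and it is finite when $G$ and $H$ are finite.

\step{Homeomorphisms of $X_f$.}
The minimal points of $X_f$ are the lower points of $Y_H$. Each upper point of $Y_H$ lies above at least two of them, while each point of $Y_G$ lies above $*$ and no other. So $Y_G$ is the set of points lying strictly above exactly one minimal point, and every homeomorphism of $X_f$ preserves $Y_G$ and $Y_H$. By the proof of Lemma \ref{lem:block}, it acts as some $g\in G$ on $Y_G$ and as some $h\in H$ on $Y_H$.

Any such pair $(g,h)$ preserves the orders of the two parts and the relations (a). It sends $x^-$ and $f(x)^+$ to $(gx)^-$ and $(hf(x))^+$. So it preserves the relations (b) if and only if $hf(x)=f(gx)$ for all $x\in G$, that is, if and only if $h=f(g)$. Let $\Phi(g)$ act as $g$ on $Y_G$ and as $f(g)$ on $Y_H$. Then $\Phi(g)$ is continuous with inverse $\Phi(g^{-1})$, and every homeomorphism is of this form. As $G$ acts faithfully on $Y_G$, the map $\Phi:G\rightarrow\Aut(X_f)$ is an isomorphism.

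\step{Self-homotopy equivalences of $X_f$.}
Let $i:Y_H\rightarrow X_f$ be the inclusion, and let $r:X_f\rightarrow Y_H$ be the retraction sending all of $Y_G$ to $*$. It preserves the order because $*<f(x)^+$ for all $x\in G$. By (a) we have $ir\leq\id$, so $ir\simeq\id$ by Proposition \ref{prop:comparable}. Hence $i$ and $r$ are inverse homotopy equivalences, and $[k]\mapsto[rki]$ is an isomorphism $\E(X_f)\rightarrow\E(Y_H)$. Let $\Psi$ be its composite with the isomorphism $\E(Y_H)\cong H$ of Lemma \ref{lem:block}. Since $r\,\Phi(g)\,i$ is the action of $f(g)$ on $Y_H$, we conclude that $\Psi(\tau(\Phi(g)))=f(g)$ for every $g\in G$.
\end{proof}

The proof of the theorem is now complete. We close by showing that height one would not be enough.

\begin{prop}
No poset $X$ of height at most one has $\Aut(X)\cong\Z_3$ and $\tau$ trivial.
\end{prop}
\begin{proof}
Suppose that $X$ is such a poset. Let $\Gamma$ be its Hasse diagram and let $\phi$ generate $\Aut(X)$. Since $\phi\simeq\id$, it preserves each component of $\Gamma$, and it fixes every cycle pointwise by Proposition \ref{prop:cycle}. Choose a component in which $\phi$ moves some point. This component also contains a fixed point. That is clear if it contains a cycle. Otherwise it is a tree, and $\phi$, having odd order, fixes pointwise the centre of the finite subtree spanned by an orbit.

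So there are adjacent vertices $v,w$ with $\phi(v)=v$ and $\phi(w)\neq w$. Let $T$ be the component of $\Gamma-v$ containing $w$. The component $\phi(T)$ differs from $T$, for otherwise $w$ would lie on a cycle through $v$ and $\phi(w)$. The map equal to $\phi$ on $T$, to $\phi^{-1}$ on $\phi(T)$ and to the identity elsewhere is then an automorphism of $X$ of order two, a contradiction.
\end{proof}

\end{document}
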